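\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\mt}[1]{\mathbf{#1}}
\newcommand{\Dil}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Oppenheim's Inequality for Immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Oppenheim's inequality, the determinant of a positive semidefinite matrix does not decrease under entrywise multiplication by a correlation matrix. Zhang asked in 2016 whether other generalized matrix functions have this Hadamard-dilation property. We show that they do, even among the irreducible characters of the full symmetric group. The immanant of shape $(2^{r},1^{n-2r})$ has the property whenever $n\ge 4r$. So does every immanant whose column lengths $c_1\ge\dots\ge c_p$ satisfy $\sum_a c_{a+1}/c_a\le 1/5$, so the number of such immanants grows faster than any power of $n$. The proof normalizes principal blocks by the diagonal of a Schur complement, which turns a comparison of products of minors into a majorization inequality. We also find obstructions. The property forces $(\lambda_i-\lambda_{i+1})(\lambda_i-\lambda_{i+1}-1)<6\lambda_{i+1}$ for consecutive rows, and hence fails for every hook whose first row has length at least four, however long its first column is.
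\end{abstract}

\section{Introduction}

The determinantal inequalities of Hadamard and Fischer are instances of a single monotonicity principle. If $\mt A$ is positive semidefinite and $\mt B$ is a correlation matrix, then Oppenheim's inequality \cite{Opp} states that
\begin{equation}\label{eq:opp}
    \det(\mt A\circ\mt B)\ \ge\ \det\mt A ,
\end{equation}
where $\circ$ is the entrywise product. The choice $\mt B=\mt I$ gives Hadamard's inequality, and a direct sum of two all-ones blocks gives Fischer's. The determinant is one of Schur's generalized matrix functions \cite{Schur}
\[
    d^{H}_{\chi}(\mt A)=\sum_{\pi\in H}\chi(\pi)\prod_{i=1}^{n}a_{i\pi(i)},
\]
where $H$ is a subgroup of $S_n$ and $\chi$ is a character of $H$. When $H=S_n$ and $\chi=\chi_\lambda$ is irreducible, this is the \emph{immanant} $d_\lambda$.

Analogues of \eqref{eq:opp} have been studied mostly for the permanent. Bapat and Sunder \cite{BS} conjectured the reverse inequality, and Drury \cite{Dru} disproved it. A weaker conjecture of Chollet was proved very recently \cite{Cho}. In his survey of these problems, Zhang \cite[Question~7]{Zha} asked whether any generalized matrix function other than the determinant is a \emph{Hadamard dilation}, meaning that
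\begin{equation}\label{eq:zhang}
    d^{H}_{\chi}(\mt A\circ\mt B)\ \ge\ \max\{d^{H}_{\chi}(\mt A),\,d^{H}_{\chi}(\mt B)\}
    \qquad\text{for all correlation matrices }\mt A,\mt B .
\end{equation}
He notes the example $H=\{e\}$. Sums of products of principal minors give further examples, which are restatements of \eqref{eq:opp}. For immanants the question does not reduce to \eqref{eq:opp}, and there are two difficulties:
\begin{enumerate}[leftmargin=*]
\item \textbf{Cancellation:} An immanant is an \emph{alternating} sum of products of principal minors. Every product increases under $\mt A\mapsto\mt A\circ\mt B$. One therefore has to compare the increments, and comparing the values is not enough.
\item \textbf{Lack of a spectral formula:} The eigenvalues of $\mt A\circ\mt B$ are majorized by those of $\mt A$, but a general immanant is not a function of the eigenvalues.
\end{enumerate}

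\subsection{Contribution}

We answer Zhang's question affirmatively within the class of immanants, and we give necessary conditions that limit how far the answer can extend. The closest earlier results known to us are the Hadamard and Fischer inequalities of Grone and Merris \cite{GM1,GM2} for the second immanant $d_{(2,1^{n-2})}$. These concern one shape and the two special multipliers mentioned above. Inequalities between the \emph{values} of averaged products of principal minors are due to Barrett and Johnson \cite{BJ}. We also use the majorization theorem of \cite{BS} and the classical dictionary between immanants and Schur functions \cite{MW,GJ}.

\paragraph{A Transfer Inequality}
Let $E_{(u,v)}$ be the sum of the products of two complementary principal minors of orders $u>v$. We prove that
\[
    \frac{v(u+1)}{(u-v)^2}\,E_{(u,v)}-E_{(u+1,v-1)}
\]
is nonnegative and does not decrease under multiplication by a correlation matrix (Theorem~\ref{thm:transfer}). The main step is to fix the smaller index set and rescale the complementary block by the diagonal of its Schur complement. The resulting quantity is spectral, and the rescaled block differs from a correlation matrix by a matrix of small rank.

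\paragraph{Immanants that are Hadamard Dilations}
The immanant of shape $(2^r,1^{n-2r})$ satisfies \eqref{eq:zhang} whenever $r(n-r+1)\le(n-2r)^2$, and in particular for $n\ge4r$ (Corollary~\ref{cor:two}). For the second immanant the resulting range $n\ge4$ is sharp. Iterating the transfer inequality treats any number of columns, provided that their lengths decrease quickly enough (Theorem~\ref{thm:many}). All these immanants satisfy the inequalities of Oppenheim, Fischer and Hadamard.

\paragraph{Obstructions}
If $d_\lambda$ is a Hadamard dilation, then the last two rows of $\lambda$ have length one, and consecutive rows cannot differ by much (Theorems~\ref{thm:tail} and~\ref{thm:gap}). In particular $d_{(4,1^{n-4})}$ fails \eqref{eq:zhang} for every $n$, although all but three of its boxes lie in the first column. Our necessary and sufficient conditions do not meet, so we do not obtain a complete list of the shapes.

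\medskip
Section~\ref{sec:prelim} collects what we need about immanants and Schur complements. Section~\ref{sec:two} proves the transfer inequality and treats two columns, and Section~\ref{sec:many} treats the general case. The obstructions are in Section~\ref{sec:obs}. Two elementary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Matrices are complex, and $[n]=\{1,\dots,n\}$. A \emph{correlation matrix} is a positive semidefinite matrix with unit diagonal. The all-ones matrix of order $m$ is $\mt J_m$. For $S\subset[n]$, the principal submatrix on $S$ is $\mt A_S$, with $\det\mt A_\emptyset=1$. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$.

The elementary, complete and Schur symmetric functions are $e_j$, $h_j$ and $s_\lambda$. When applied to a matrix, they are evaluated at its eigenvalues. We write $y\prec x$ if the vector $y$ is majorized by $x$ \cite{MOA}, and $[x^\alpha]$ extracts the coefficient of a monomial.

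\subsection{Hadamard Dilations}

\begin{definition}[Dilation Cone]
Let $\Dil_n$ be the set of continuous real functions $f$ on the positive semidefinite $n\times n$ matrices such that
\[
    f(\mt A\circ\mt B)\ \ge\ f(\mt A)\ \ge\ 0
\]
for every $\mt A\succeq\mt 0$ and every correlation matrix $\mt B$. We write $f\sqsubseteq g$ if $g-f\in\Dil_n$.
\end{definition}

The set $\Dil_n$ is closed under sums, products and multiplication by nonnegative constants. Hence $\sqsubseteq$ is transitive, and it is preserved under multiplication by a member of $\Dil_n$. If $f\in\Dil_{|S|}$, then $\mt A\mapsto f(\mt A_S)$ belongs to $\Dil_n$. By continuity, it suffices to test the defining inequalities on $\mt A\succ\mt 0$. In that case $\mt A\circ\mt B\succ\mt 0$ as well, because $\mt A\succeq t\mt I$ implies $\mt A\circ\mt B\succeq t\mt I$.

\begin{lemma}\label{lem:equiv}
A generalized matrix function $d=d^H_\chi$ satisfies \eqref{eq:zhang} if and only if $d\in\Dil_n$. In this case, for all $\mt A,\mt B\succeq\mt 0$ and $S\subset[n]$,
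\[
    d(\mt A\circ\mt B)\ge d(\mt A)\prod_{i=1}^n b_{ii},
    \qquad
    d(\mt A)\le d(\mt A_S\oplus\mt A_{S^c})\le\chi(e)\prod_{i=1}^n a_{ii},
\]
where $\mt A_S\oplus\mt A_{S^c}$ is obtained from $\mt A$ by setting the entries between $S$ and $S^c$ to zero.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
By Schur's theorem \cite{Schur}, $d$ is nonnegative on positive semidefinite matrices. For a positive diagonal matrix $\mt D$ we have $d(\mt D\mt A\mt D)=(\det\mt D)^2d(\mt A)$. Rescaling to unit diagonal, continuity and the identity $\mt A\circ\mt B=\mt B\circ\mt A$ give the equivalence and the first inequality. For the others, multiply first by $\mt J_{|S|}\oplus\mt J_{n-|S|}$ and then by $\mt I$.
\end{proof}

\subsection{Immanants}
For $\alpha\in\mathbb N^m$ and an $m\times m$ matrix $\mt A$, let $\mt A[\alpha]$ be obtained by repeating the $i$-th row and column $\alpha_i$ times. Put $\mt X=\diag(x_1,\dots,x_m)$. Littlewood's correspondence (see \cite{GJ}) states that
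\begin{equation}\label{eq:littlewood}
    d_\lambda(\mt A[\alpha])=\alpha_1!\cdots\alpha_m!\;[x^\alpha]\,s_\lambda(\mt X\mt A),
    \qquad |\alpha|=|\lambda| .
\end{equation}
In particular, $d_\lambda(\mt A)=0$ if $\lambda$ has more rows than the rank of $\mt A$.

For $\alpha\in\mathbb Z^p$ with sum $n$, define
\[
    E_\alpha(\mt A):=\sum_{(S_1,\dots,S_p)}\ \prod_{a=1}^p\det\mt A_{S_a},
\]
where the sum is over ordered partitions of $[n]$ into possibly empty sets with $|S_a|=\alpha_a$. Thus $E_\alpha=0$ if some $\alpha_a$ is negative. For $a<b$, the raising operator $R_{ab}$ adds one to $\alpha_a$ and subtracts one from $\alpha_b$. For a set $I$ of pairs $a<b$, let $R_I$ be the product of the corresponding operators.

Let $c=(c_1,\dots,c_p)$ be the column lengths of $\lambda$. The dual Jacobi--Trudi identity reads $s_\lambda=\sum_I(-1)^{|I|}e_{R_Ic}$, where $e_\alpha=\prod_ae_{\alpha_a}$ \cite[\S I.3]{Mac}. Since $e_j(\mt X\mt A)=\sum_{|S|=j}\det\mt A_S\prod_{i\in S}x_i$, formula \eqref{eq:littlewood} gives the known expansion \cite{MW,GJ}
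\begin{equation}\label{eq:JT}
    d_\lambda=\sum_{I}(-1)^{|I|}\,E_{R_Ic}.
\end{equation}

\subsection{Schur Complement}
Let $\mt A\succ\mt 0$, $S\subset[n]$ and $T=S^c$. The Schur complement of $\mt A_S$ is
\[
    \mt A/S=\mt A_T-\mt A_{TS}\mt A_S^{-1}\mt A_{ST}.
\]
Its diagonal entries are the \emph{pivots}
\[
    w_i^S(\mt A):=(\mt A/S)_{ii}=\frac{\det\mt A_{S+i}}{\det\mt A_S},\qquad i\in T,
\]
and we put $\mt W^S(\mt A)=\diag(w_i^S(\mt A):i\in T)$. The next lemma is the standard proof of \eqref{eq:opp}.

\begin{lemma}\label{lem:pivot}
If $\mt A\succ\mt 0$ and $\mt B$ is a correlation matrix, then $w_i^S(\mt A\circ\mt B)\ge w_i^S(\mt A)$. Consequently, all principal minors and all the functions $E_\alpha$ belong to $\Dil_n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Let $\mt P_i$ be the coordinate projection onto the index $i$. The pivot $w_i^S(\mt A)$ is the largest $t$ for which $\mt A_{S+i}-t\mt P_i\succeq\mt 0$. Entrywise multiplication by $\mt B_{S+i}$ preserves positivity and fixes $\mt P_i$, which proves the inequality. A principal minor is a product of pivots, and $E_\alpha$ is a sum of products of principal minors.
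\end{proof}

After rescaling by the pivots, a principal block may have very large eigenvalues. The following lemma shows that only $|S|$ of them can escape control.

\begin{lemma}\label{lem:trace}
Let $\mt A\succ\mt 0$, $|S|=k$, $T=S^c$ and $|T|=m>k$. Put $\mt W=\mt W^S(\mt A)$. Then the $m-k$ smallest eigenvalues of $\mt W^{-1/2}\mt A_T\mt W^{-1/2}$ have sum at most $m$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Write $\mt W^{-1/2}\mt A_T\mt W^{-1/2}=\mt C+\mt L$, where
\[
    \mt C=\mt W^{-1/2}(\mt A/S)\mt W^{-1/2},\qquad
    \mt L=\mt W^{-1/2}\mt A_{TS}\mt A_S^{-1}\mt A_{ST}\mt W^{-1/2}.
\]
Here $\mt C$ is a correlation matrix and $\mt L$ has rank at most $k$. Let $\mt\Pi$ be the orthogonal projection onto an $(m-k)$-dimensional subspace of the kernel of $\mt L$. By Ky Fan's minimum principle, the sum in question is at most
\[
    \tr\big(\mt\Pi(\mt C+\mt L)\big)=\tr(\mt\Pi\mt C)\le\tr\mt C=m. \qedhere
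\]
\end{proof}

\section{Two Columns}\label{sec:two}

We begin with an inequality for vectors. For $\tau\ge0$ and $x\in(0,\infty)^m$, put
\[
    F_\tau(x):=e_{m-1}(x)-\tau e_m(x)=e_m(x)\Big(\sum_{i=1}^m\frac1{x_i}-\tau\Big).
\]

\begin{lemma}\label{lem:schurconcave}
Let $k\ge0$, $m\ge k+3$ and $\tau=(m-k-2)^2/m$. Suppose that the $m-k$ smallest entries of $y\in(0,\infty)^m$ have sum at most $m$. Then $F_\tau(y)\ge0$, and $F_\tau(y)\ge F_\tau(x)$ for every $x\in(0,\infty)^m$ with $y\prec x$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:schurconcave}]
By the Cauchy--Schwarz inequality, $j$ positive numbers with sum at most $m$ have reciprocals with sum at least $j^2/m$. Taking $j=m-k$ gives $F_\tau(y)\ge0$.

Since $y\prec x$, one can pass from $x$ to $y$, up to order, by finitely many steps, each of which replaces two entries by two closer entries with the same sum \cite[Lemma~2.B.1]{MOA}. Every vector in this chain majorizes $y$. Hence its $m-k$ smallest entries also have sum at most $m$.

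Consider one step. Let $s,t$ be the two entries that move, and let $z\in(0,\infty)^{m-2}$ consist of the others. Then
\[
    F_\tau(s,t,z)=(s+t)\,e_{m-2}(z)+st\,e_{m-2}(z)\Big(\sum_{i=1}^{m-2}\frac1{z_i}-\tau\Big).
\]
At least $m-k-2$ of the $m-k$ smallest entries belong to $z$, so the last bracket is nonnegative. The step keeps $s+t$ fixed and does not decrease $st$. Hence it does not decrease $F_\tau$.
\end{proof}

For integers $u>v\ge1$, define
\[
    \eps(u,v):=\frac{v(u+1)}{(u-v)^2}.
\]
This quantity decreases in $u$ and increases in $v$.

\begin{theorem}[Transfer Inequality]\label{thm:transfer}
For integers $u>v\ge1$,
\[
    E_{(u+1,\,v-1)}\ \sqsubseteq\ \eps(u,v)\,E_{(u,v)}
\]
as functions of a matrix of order $n=u+v$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put $k=v-1$, $m=u+1$ and $\tau=(m-k-2)^2/m=(u-v)^2/(u+1)$. We must show that
\[
    G:=v\,E_{(u,v)}-\tau\,E_{(u+1,v-1)}
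\]
belongs to $\Dil_n$. Let $\mt A\succ\mt 0$, let $\mt B$ be a correlation matrix, and put $\mt M=\mt A\circ\mt B$.

For $|S|=k$, $T=S^c$ and positive definite matrices $\mt P,\mt Q$ of order $n$, define
\[
    \Gamma_S(\mt P,\mt Q):=\sum_{i\in T}w_i^S(\mt P)\det\mt Q_{T-i}-\tau\det\mt Q_T .
\]
Each set of size $v$ can be written as $S+i$ in exactly $v$ ways, and $\det\mt P_{S+i}=w_i^S(\mt P)\det\mt P_S$. Therefore
\begin{equation}\label{eq:Gsum}
    G(\mt P)=\sum_{|S|=k}\det\mt P_S\;\Gamma_S(\mt P,\mt P).
\end{equation}
Let $\mt W=\mt W^S(\mt P)$ and $\widehat{\mt Q}=\mt W^{-1/2}\mt Q_T\mt W^{-1/2}$. Then
\[
    \det\mt Q_T=\det\mt W\,\det\widehat{\mt Q},
    \qquad
    w_i^S(\mt P)\det\mt Q_{T-i}=\det\mt W\,\det\widehat{\mt Q}_{T-i}.
\]
The principal minors of $\widehat{\mt Q}$ of order $m-1$ sum to $e_{m-1}(\widehat{\mt Q})$. Hence
\begin{equation}\label{eq:spectral}
    \Gamma_S(\mt P,\mt Q)=\det\mt W\cdot F_\tau(\widehat{\mt Q}).
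\end{equation}
We now prove three inequalities for each fixed $S$.

\begin{enumerate}[leftmargin=4.2em]
\item[(Step 1)] $\Gamma_S(\mt A,\mt A)\ge0$.

Take $\mt P=\mt Q=\mt A$ in \eqref{eq:spectral}. By Lemma~\ref{lem:trace}, the eigenvalues of $\widehat{\mt A}$ satisfy the hypothesis of Lemma~\ref{lem:schurconcave}. Thus $F_\tau(\widehat{\mt A})\ge0$.

\item[(Step 2)] $\Gamma_S(\mt M,\mt A)\ge\Gamma_S(\mt A,\mt A)$.

The pivots enter $\Gamma_S$ with the positive coefficients $\det\mt A_{T-i}$. They do not decrease when $\mt A$ is replaced by $\mt M$, by Lemma~\ref{lem:pivot}.

\item[(Step 3)] $\Gamma_S(\mt M,\mt M)\ge\Gamma_S(\mt M,\mt A)$.

Take $\mt W=\mt W^S(\mt M)$, and rescale both $\mt A_T$ and $\mt M_T$ by this same matrix. Since $\mt W$ is diagonal, $\widehat{\mt M}=\widehat{\mt A}\circ\mt B_T$. By Lemma~\ref{lem:major}, the eigenvalues of $\widehat{\mt M}$ are majorized by those of $\widehat{\mt A}$. By Lemma~\ref{lem:trace} applied to $\mt M$, the $m-k$ smallest eigenvalues of $\widehat{\mt M}$ have sum at most $m$. Lemma~\ref{lem:schurconcave} now gives $F_\tau(\widehat{\mt M})\ge F_\tau(\widehat{\mt A})$, and the claim follows from \eqref{eq:spectral}.
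\end{enumerate}

Together these show that $\Gamma_S(\mt M,\mt M)\ge\Gamma_S(\mt A,\mt A)\ge0$. Also $\det\mt M_S\ge\det\mt A_S>0$. Summing over $S$ in \eqref{eq:Gsum} gives $G(\mt M)\ge G(\mt A)\ge0$.
\end{proof}

\begin{remark}
The order of the two replacements matters. In Step 3 the trace bound is needed at the less spread end of the majorization chain, which is $\widehat{\mt M}$. This is why the pivots are changed from those of $\mt A$ to those of $\mt M$ first.
\end{remark}

\begin{corollary}[Two-Column Immanants]\label{cor:two}
Let $r\ge1$ and $\lambda=(2^r,1^{n-2r})$. If
\[
    r(n-r+1)\le(n-2r)^2,
\]
then $d_\lambda$ is a Hadamard dilation. This holds in particular whenever $n\ge4r$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
By \eqref{eq:JT}, $d_\lambda=E_{(n-r,r)}-E_{(n-r+1,r-1)}$. The hypothesis says that $n>2r$ and $\eps:=\eps(n-r,r)\le1$. Hence
\[
    d_\lambda=(1-\eps)\,E_{(n-r,r)}+\big(\eps\,E_{(n-r,r)}-E_{(n-r+1,r-1)}\big)
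\]
belongs to $\Dil_n$, by Lemma~\ref{lem:pivot} and Theorem~\ref{thm:transfer}. The difference $(n-2r)^2-r(n-r+1)$ equals $r^2-r\ge0$ at $n=4r$, and it increases with $n$ from there on.
\end{proof}

For large $n$, the corollary covers every ratio $r/n$ below $(5-\sqrt5)/10\approx0.276$.

\begin{example}[Second Immanant]\label{ex:second}
For $r=1$ we have $d_\lambda(\mt A)=\sum_ia_{ii}\det\mt A_{[n]-i}-\det\mt A$, and Corollary~\ref{cor:two} applies for all $n\ge4$. This range is sharp. For $n=2$ the function is the permanent, which is larger at $\mt J_2$ than at $\mt J_2\circ\mt I=\mt I$. For $n=3$, let $\mt A$ be the correlation matrix with all off-diagonal entries equal to $-1/2$. Then
\[
    d_{(2,1)}(\mt A)=2-2\operatorname{Re}(a_{12}a_{23}a_{31})=\tfrac94>2=d_{(2,1)}(\mt A\circ\mt I).
\]
\end{example}

\section{Many Columns}\label{sec:many}

The transfer inequality survives the presence of further blocks.

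\begin{lemma}\label{lem:spectators}
Let $\alpha\in\mathbb N^p$, and let $a<b$ satisfy $\alpha_a>\alpha_b\ge1$. Then $E_{R_{ab}\alpha}\sqsubseteq\eps(\alpha_a,\alpha_b)\,E_\alpha$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:spectators}]
Group the terms according to the sets $S_j$ with $j\ne a,b$, and let $U$ be the complement of their union. With $\eps=\eps(\alpha_a,\alpha_b)$,
\[
    \eps E_\alpha(\mt A)-E_{R_{ab}\alpha}(\mt A)
    =\sum_{(S_j)_{j\ne a,b}}\Big(\prod_{j\ne a,b}\det\mt A_{S_j}\Big)
      \Big(\eps E_{(\alpha_a,\alpha_b)}-E_{(\alpha_a+1,\alpha_b-1)}\Big)(\mt A_U).
\]
By Lemma~\ref{lem:pivot} and Theorem~\ref{thm:transfer}, every factor on the right belongs to $\Dil_n$.
\end{proof}

\begin{theorem}[Rapidly Decreasing Columns]\label{thm:many}
Let $\lambda$ be a partition of $n$ with column lengths $c_1\ge\dots\ge c_p\ge1$. Suppose that $c_a>c_b+p-b$ for all $a<b$, and put $\eps_{ab}=\eps(c_a,\,c_b+p-b)$. If
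\begin{equation}\label{eq:criterion}
    \prod_{a<b}(1+\eps_{ab})\le2,
\end{equation}
then $d_\lambda$ is a Hadamard dilation. All these hypotheses hold whenever
\begin{equation}\label{eq:simple}
    \sum_{a=1}^{p-1}\frac{c_{a+1}}{c_a}\le\frac15 .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
For a set $I$ of pairs, put $\eps_I=\prod_{(a,b)\in I}\eps_{ab}$.

\begin{enumerate}[leftmargin=4.2em]
\item[(Step 1)] We claim that $E_{R_Ic}\sqsubseteq\eps_IE_c$ for every $I$.

If $R_Ic$ has a negative entry, the left side vanishes and the claim is clear. Otherwise, apply the operators $R_{ab}$, $(a,b)\in I$, to $c$ in decreasing order of $a$. In this order each coordinate receives all its increases before any of its decreases. Hence every intermediate vector is nonnegative.

Let $\alpha$ be the vector just before $R_{ab}$ is applied. The coordinate $a$ has not yet been decreased, and the coordinate $b$ has been increased at most $p-b$ times. Thus
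\[
    \alpha_a\ge c_a>c_b+p-b\ge\alpha_b\ge1 .
\]
Lemma~\ref{lem:spectators} and the monotonicity of $\eps$ give $E_{R_{ab}\alpha}\sqsubseteq\eps_{ab}E_\alpha$. The claim follows by transitivity.

\item[(Step 2)] By \eqref{eq:JT},
\[
    d_\lambda=\Big(1-\sum_{|I|\text{ odd}}\eps_I\Big)E_c
    +\sum_{|I|\text{ odd}}\big(\eps_IE_c-E_{R_Ic}\big)
    +\sum_{I\ne\emptyset,\ |I|\text{ even}}E_{R_Ic}.
\]
The first coefficient is at least $2-\prod_{a<b}(1+\eps_{ab})$, which is nonnegative by \eqref{eq:criterion}. By Step 1 and Lemma~\ref{lem:pivot}, all three terms belong to $\Dil_n$.

\item[(Step 3)] Assume \eqref{eq:simple}. Every ratio $c_{a+1}/c_a$ is at most $1/5$, so $c_b\ge5^{p-b}$ and $p-b\le c_b/5$. For $a<b$ we also have $c_a\ge5c_b\ge5$. Hence
\[
    c_b+p-b\le\tfrac65c_b\le\tfrac6{25}c_a<c_a,
    \qquad
    \eps_{ab}\le\frac{\frac65c_b\cdot\frac65c_a}{(\frac{19}{25}c_a)^2}
    =\frac{900}{361}\,\frac{c_b}{c_a}\le\frac52\,\frac{c_b}{c_a}.
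\]
Summing a geometric series gives $\sum_{b>a}c_b\le\frac54c_{a+1}$. Therefore
\[
    \sum_{a<b}\eps_{ab}\le\frac52\cdot\frac54\cdot\frac15=\frac58<\log2,
\]
which implies \eqref{eq:criterion}. \qedhere
\end{enumerate}
\end{proof}

\begin{example}
The shape $(3,2^6,1^{23})$ has columns $(30,7,1)$, and
\[
    (1+\eps_{12})(1+\eps_{13})(1+\eps_{23})
    =\Big(1+\frac{62}{121}\Big)\Big(1+\frac{31}{841}\Big)\Big(1+\frac29\Big)<1.92 .
\]
The corresponding immanant of order $38$ is therefore a Hadamard dilation.
\end{example}

\begin{corollary}\label{cor:count}
The number of partitions $\lambda$ of $n$ for which $d_\lambda$ is a Hadamard dilation grows faster than any power of $n$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Fix $p\ge2$ and put $\delta=1/(10p)$. For $2\le a\le p$, choose any integer $c_a\in[\delta^{a-1}n/2,\ \delta^{a-1}n]$, and let $c_1=n-\sum_{a\ge2}c_a\ge n/2$. Every ratio $c_{a+1}/c_a$ is at most $2\delta$, so \eqref{eq:simple} holds. For large $n$ there are at least a constant multiple of $n^{p-1}$ such choices, and $p$ is arbitrary.
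\end{proof}

\section{Obstructions}\label{sec:obs}

Throughout this section, $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell\ge1)$ is listed by rows.

\subsection{Removing Rows}

\begin{theorem}[Tails]\label{thm:tail}
Suppose that $d_\lambda$ is a Hadamard dilation. Then so is the immanant of $(\lambda_i,\dots,\lambda_\ell)$ for every $i\le\ell$. If $n\ge2$, then $\ell\ge2$ and $\lambda_{\ell-1}=\lambda_\ell=1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Suppose $\ell\ge2$, and let $\nu=(\lambda_2,\dots,\lambda_\ell)$. By Pieri's rule, for $\pi'\in S_{n-\lambda_1}$,
\[
    \sum_{\pi\in S_{\lambda_1}}\chi_\lambda(\pi\times\pi')=\lambda_1!\sum_\mu\chi_\mu(\pi'),
\]
where $\lambda/\mu$ runs over the horizontal strips of size $\lambda_1$. Such a strip contains the bottom box of every column, so $\mu=\nu$. Hence
\[
    d_\lambda(\mt J_{\lambda_1}\oplus\mt A)=\lambda_1!\,d_\nu(\mt A).
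\]
Using multipliers of the form $\mt J_{\lambda_1}\oplus\mt B$, we see that $d_\nu$ is a Hadamard dilation. The first assertion follows by iteration.

It remains to exclude the tails $(j)$ and $(j,1)$ with $j\ge2$. In each case we use the multiplier $\mt I$. The permanent satisfies $d_{(j)}(\mt J_j)=j!>1=d_{(j)}(\mt I)$. The shape $(2,1)$ is excluded by Example~\ref{ex:second}. For $j\ge3$, the character $\chi_{(j,1)}$ equals $j-2$ on a transposition, so
\[
    d_{(j,1)}(\mt J_2\oplus\mt I)=d_{(j,1)}(\mt I)+j-2>d_{(j,1)}(\mt I). \qedhere
\]
\end{proof}

In particular, the two-column shape $(2^r,1^{n-2r})$ with $r\ge1$ can only give a Hadamard dilation if $n\ge2r+2$.

\subsection{Matrices Close to Rank Two}

The next obstruction uses matrices close to rank two. Near such matrices the leading term of an immanant depends on the first two rows of its shape, up to a positive factor.

\begin{theorem}[Row Gaps]\label{thm:gap}
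If $d_\lambda$ is a Hadamard dilation, then
\[
    (\lambda_i-\lambda_{i+1})(\lambda_i-\lambda_{i+1}-1)<6\lambda_{i+1},
    \qquad 1\le i<\ell .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Theorem~\ref{thm:tail}, it suffices to treat $i=1$. Put $h=\lambda_2$, $g=\lambda_1-\lambda_2$, $\mu=(\lambda_1,\lambda_2)$ and $N=2h+g$. Suppose that $g(g-1)\ge6h$, so that $g\ge3$.

Split $[n]$ into two blocks of sizes $p=\lceil n/2\rceil$ and $q=\lfloor n/2\rfloor$. For $0\le t<1$, let $\mt G^t$ have entries $1$ within each block and $t$ between the blocks. This is a correlation matrix of rank two, and for $\sigma>0$,
\[
    (\mt G^t+\sigma\mt I)\circ\mt G^0=\mt G^0+\sigma\mt I .
\]
We show that $d_\lambda(\mt G^t+\sigma\mt I)>d_\lambda(\mt G^0+\sigma\mt I)$ for suitable $t$ and $\sigma$, which is a contradiction.

\begin{enumerate}[leftmargin=4.2em]
\item[(Step 1)] Expand in $\sigma$ and restrict $\chi_\lambda$ to the permutations of a subset $T$. The branching rule gives
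\[
    d_\lambda(\mt G^t+\sigma\mt I)
    =\sum_{T\subset[n]}\sigma^{\,n-|T|}\sum_{\nu\subset\lambda,\ |\nu|=|T|}f^{\lambda/\nu}\,d_\nu(\mt G^t_T),
\]
where $f^{\lambda/\nu}\ge1$ counts the standard tableaux of shape $\lambda/\nu$. Only shapes $\nu$ with at most two rows contribute, and all of them are contained in $\mu$. Hence, as $\sigma\to0$,
\[
    d_\lambda(\mt G^t+\sigma\mt I)=\sigma^{\,n-N}\big(f^{\lambda/\mu}L(t)+O(\sigma)\big),
    \qquad L(t):=\sum_{|T|=N}d_\mu(\mt G^t_T).
\]
It suffices to find $t$ with $L(t)>L(0)$.

\item[(Step 2)] Let $\mt K=\left(\begin{smallmatrix}1&t\\t&1\end{smallmatrix}\right)$ and $\mt X=\diag(x,y)$. In two variables $s_\mu=e_2^h\,h_g$, and $e_2(\mt X\mt K)=xy(1-t^2)$. Moreover,
\[
    \sum_{j\ge0}h_j(\mt X\mt K)=\frac1{(1-x)(1-y)-t^2xy}
    =\sum_{k\ge0}\frac{t^{2k}(xy)^k}{(1-x)^{k+1}(1-y)^{k+1}}.
\]
Suppose that $T$ meets the two blocks in $a$ and $b$ indices. By \eqref{eq:littlewood}, $d_\mu(\mt G^t_T)$ vanishes unless $(a,b)=(h+i,\,h+g-i)$ with $0\le i\le g$, and in that case
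\[
    d_\mu(\mt G^t_T)=a!\,b!\,(1-t^2)^h\sum_{k\ge0}\binom ik\binom{g-i}kt^{2k}.
\]

\item[(Step 3)] There are $\binom pa\binom qb$ such sets $T$. Write $(p)_a=p(p-1)\cdots(p-a+1)$ and $\omega_i=(p)_{h+i}\,(q)_{h+g-i}$. Then
\[
    L(t)=L(0)+t^2\sum_{i=0}^g\omega_i\big(i(g-i)-h\big)+O(t^4).
\]
By Lemma~\ref{lem:weights}, the coefficient of $t^2$ is strictly larger than
\[
    \Big(\frac{g(g-1)}6-h\Big)\sum_{i=0}^g\omega_i\ \ge\ 0 .
\]
Hence $L(t)>L(0)$ for small $t>0$. \qedhere
\end{enumerate}
\end{proof}

\begin{corollary}[Hooks]\label{cor:hooks}
Let $\lambda=(j,1^{n-j})$ with $j\ne3$. Then $d_\lambda$ is a Hadamard dilation if and only if $j=1$, or $j=2$ and $n\ge4$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:hooks}]
The case $j=1$ is \eqref{eq:opp}, and the case $j=2$ is Example~\ref{ex:second}. Let $j\ge4$. If $n=j$, apply Theorem~\ref{thm:tail}. If $n>j$, then $(j-1)(j-2)\ge6=6\lambda_2$, and Theorem~\ref{thm:gap} applies.
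\end{proof}

\subsection{Comments on the Remaining Shapes}
Our results leave some shapes undecided. Among the hooks, only $(3,1^{n-3})$ with $n\ge5$ remains. Among two-column shapes, the undecided ones are those with $n\ge2r+2$ and $r(n-r+1)>(n-2r)^2$, the smallest being $(2,2,1,1)$. We do not know whether the condition $n\ge2r+2$ is sufficient. The proof of Theorem~\ref{thm:transfer} treats each set $S$ separately and discards $|S|$ eigenvalues, so an improvement would have to use the sum over $S$ in \eqref{eq:Gsum}.

\begin{thebibliography}{99}

\bibitem{BS} R.~B. Bapat and V.~S. Sunder. On majorization and Schur products. \emph{Linear Algebra Appl.} \textbf{72} (1985), 107--117.

\bibitem{BJ} W.~W. Barrett and C.~R. Johnson. Majorization monotonicity of symmetrized Fischer products. \emph{Linear Multilinear Algebra} \textbf{34} (1993), 67--74.

\bibitem{Cho} A solution to Chollet's permanent conjecture. Preprint, arXiv:2612.07595 (2026).

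\bibitem{Dru} S.~W. Drury. A counterexample to a question of Bapat and Sunder. \emph{Electron. J. Linear Algebra} \textbf{31} (2016), 69--70.

\bibitem{GJ} I.~P. Goulden and D.~M. Jackson. Immanants, Schur functions, and the MacMahon master theorem. \emph{Proc. Amer. Math. Soc.} \textbf{115} (1992), 605--612.

\bibitem{GM1} R. Grone and R. Merris. A Hadamard inequality for the second immanant. \emph{J. Algebra} \textbf{111} (1987), 343--346.

\bibitem{GM2} R. Grone and R. Merris. A Fischer inequality for the second immanant. \emph{Linear Algebra Appl.} \textbf{87} (1987), 77--83.

\bibitem{Mac} I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford University Press, 1995.

\bibitem{MOA} A.~W. Marshall, I. Olkin and B.~C. Arnold. \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. Springer, 2011.

\bibitem{MW} R. Merris and W. Watkins. Inequalities and identities for generalized matrix functions. \emph{Linear Algebra Appl.} \textbf{64} (1985), 223--242.

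\bibitem{Opp} A. Oppenheim. Inequalities connected with definite Hermitian forms. \emph{J. London Math. Soc.} \textbf{5} (1930), 114--119.

\bibitem{Schur} I. Schur. \"Uber endliche Gruppen und Hermitesche Formen. \emph{Math. Z.} \textbf{1} (1918), 184--207.

\bibitem{Zha} F. Zhang. An update on a few permanent conjectures. \emph{Special Matrices} \textbf{4} (2016), 305--316. arXiv:1608.02844.

\end{thebibliography}

\appendix

\section{Additional Results}

\begin{lemma}[Bapat--Sunder \cite{BS}]\label{lem:major}
If $\mt A$ is Hermitian and $\mt B$ is a correlation matrix, then the eigenvalues of $\mt A\circ\mt B$ are majorized by those of $\mt A$.
\end{lemma}

\begin{proof}
Write $\mt A=\sum_ax_a\mt P_a$ and $\mt A\circ\mt B=\sum_by_b\mt Q_b$ with mutually orthogonal rank-one projections that sum to $\mt I$. Then $y_b=\sum_aD_{ba}x_a$, where $D_{ba}=\tr\big(\mt Q_b(\mt P_a\circ\mt B)\big)$. Entrywise multiplication by $\mt B$ preserves positivity, the trace and the identity matrix. Hence $(D_{ba})$ is doubly stochastic, and $y\prec x$.
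\end{proof}

\begin{lemma}\label{lem:weights}
Let $g\ge2$, $h\ge1$ and $n\ge N:=2h+g$. Put $p=\lceil n/2\rceil$, $q=\lfloor n/2\rfloor$ and $\omega_i=(p)_{h+i}\,(q)_{h+g-i}$. Then
\[
    \sum_{i=0}^g\omega_i\,i(g-i)\ >\ \frac{g(g-1)}6\sum_{i=0}^g\omega_i .
\]
\end{lemma}

\begin{proof}
Put $\varphi_i=i(g-i)$. Since $\varphi_i=\varphi_{g-i}$, we may replace $\omega_i$ by any positive multiple of $\omega_i+\omega_{g-i}$. If $n$ is even, then $\omega_i=\omega_{g-i}$. If $n$ is odd, then $p=q+1$, and the identities $(p)_j=p\,(q)_{j-1}$ and $(q)_j=(q)_{j-1}(q-j+1)$ give
\[
    \omega_i+\omega_{g-i}=p\,(n+1-N)\,(q)_{h-1+i}\,(q)_{h-1+g-i}.
\]
In both cases we may therefore use the symmetric weights
\[
    u_i=(q)_{h'+i}\,(q)_{h'+g-i},
\]
where $h'=h$ for even $n$ and $h'=h-1$ for odd $n$.

The condition $N\le n$ gives $h'+\lceil g/2\rceil\le q$, so $u_{\lfloor g/2\rfloor}>0$. If $0\le i<\lfloor g/2\rfloor$ and $u_i>0$, then $h'+g-i\le q$ and
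\[
    \frac{u_{i+1}}{u_i}=\frac{q-h'-i}{q-h'-(g-i-1)}>1 .
\]
Thus $u$ is nondecreasing on $0\le i\le\lfloor g/2\rfloor$, with $u_0<u_{\lfloor g/2\rfloor}$. The sequence $\varphi$ is strictly increasing on the same range, and both sequences are symmetric. Consequently,
\[
    \sum_{i,j=0}^g(u_i-u_j)(\varphi_i-\varphi_j)>0,
    \qquad\text{that is,}\qquad
    (g+1)\sum_iu_i\varphi_i>\Big(\sum_iu_i\Big)\Big(\sum_i\varphi_i\Big).
\]
Since $\sum_{i=0}^g\varphi_i=(g-1)g(g+1)/6$, the lemma follows.
\end{proof}

\end{document}
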